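\documentclass[preprintnumbers,showkeys]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{{\cal P}}
\newcommand{\rf}{{\rm ref}}
\begin{document}
\title{All-channel empirical estimate of the unpolarized dihadron fragmentation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct unpolarized dihadron fragmentation functions (uDiFFs) from a cascade that reproduces the empirical pion and kaon fragmentation functions exactly, in every favoured and unfavoured channel, above a cut $z\ge\eps$. Each emitted hadron receives a weight, so that the elementary fragmentation functions depend on the momentum left in the jet. We prove that the required weight exists if and only if a packing number of the input is below one. The same number cannot exceed one in any model that conserves momentum. The weight is unique, and an explicit iteration converges to it uniformly and geometrically. We verify the condition for the DSS parametrizations at $\eps=0.1$, for the $u$, $d$ and $s$ quarks and the gluon, although no ordinary cascade can reproduce them. The resulting uDiFFs are non-negative and satisfy the momentum sum rule with the empirical single-hadron functions. In relative entropy, the new cascade is closer than the unweighted one to every jet ensemble that has the empirical spectra.
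\end{abstract}
\keywords{dihadron fragmentation functions, cascade algorithm, empirical parametrizations}
\maketitle

\section{Introduction}

Cross sections with an identified hadron are expressed through the single-hadron fragmentation functions (SiFFs). The unpolarized SiFF $D_q^h(z)$ counts the hadrons $h$ with light-cone momentum fraction $z$ in the jet of a parton $q$. For pions and kaons it is known from global fits, such as the DSS parametrizations~\cite{DSS14,DSS17}.

If two hadrons are observed in one jet, the unpolarized dihadron fragmentation function (uDiFF) $D_q^{h_1,h_2}(z_1,z_2)$ is needed as well. Its QCD evolution is well established~\cite{KUV,FV,MW}, but its initial value is much less certain. Recent extractions concern $\pi^+\pi^-$ pairs and rely on event generators for the flavour separation~\cite{JAM,MAP}. For general pairs the uDiFFs remain undetermined~\cite{Chen}.

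A common way to estimate them is the single-cascade jet algorithm~\cite{FF,Casey}. A quark $q$ emits a meson $h=(q\bar Q)$ with probability density $d_q^h(z)$, and the quark $Q$ repeats the process with the remaining momentum. This gives
\begin{align}
D_q^h(z)&=d_q^h(z)+\sum_{h'=(q\bar Q)}\int_z^1\frac{d\eta}{\eta}\,d_q^{h'}(1-\eta)\,D_Q^h\Big(\frac z\eta\Big),\label{old1}\\
D_q^{h_1,h_2}(z_1,z_2)&=\bigg[\frac{d_q^{h_1}(z_1)}{1-z_1}D_{Q_1}^{h_2}\Big(\frac{z_2}{1-z_1}\Big)+(1\leftrightarrow2)\bigg]
+\sum_{h'=(q\bar Q)}\int_{z_1+z_2}^1\frac{d\eta}{\eta^2}\,d_q^{h'}(1-\eta)\,D_Q^{h_1,h_2}\Big(\frac{z_1}\eta,\frac{z_2}\eta\Big),\label{old2}
\end{align}
where $h_1=(q\bar Q_1)$.

The work closest to ours is that of Yang, Kao and Nam~\cite{YKN}. They obtained the elementary functions $d_q^h$ by inverting Eq.~(\ref{old1}) with DSS input, and then solved Eq.~(\ref{old2}). Their system has eleven equations for four unknown functions, so they fitted only the favoured channels. They also froze the input below $z=0.1$ and adjusted the solution by hand. The unfavoured kaon SiFFs came out two to three times too large.

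Our goal is to reproduce all channels exactly while keeping a cascade with non-negative probabilities and with flavour and momentum conserved at each emission. We multiply the probability of a jet by one weight per hadron. Theorem~\ref{main} states exactly when this works and how to find the weight. Theorem~\ref{gain} quantifies the improvement over the cascade one started from, which may be that of Ref.~\cite{YKN}.

Several ingredients are borrowed. Reweighting by minimum relative entropy is classical~\cite{Csiszar}. It has been applied to parton showers with moment constraints~\cite{AHLT,ALT}, and string fragmentation has been reweighted to data with neural networks~\cite{HOMER}. The device that absorbs the weights into the emission probabilities is Doob's transform; see Ref.~\cite{Menzo} for conditioned processes in hadronization. Finding the one-body weight that yields a given density is the inverse problem of classical statistical mechanics~\cite{CCL,DLN}. Our iteration adapts generalized iterative scaling~\cite{DR}, and its analysis follows the strategy of Ref.~\cite{Carlier}. The new results are the necessary and sufficient condition for the cascade, the convergent construction under that condition alone, its verification for empirical input, and the resulting uDiFFs.

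In Sec.~II we construct the elementary fragmentation functions and apply the existence condition to the DSS fits. Section~III gives the uDiFFs and compares them with the earlier estimate. We conclude in Sec.~IV.

\section{Elementary fragmentation functions in the weighted cascade algorithm}

We first show that Eq.~(\ref{old1}) has to be modified. Both $\pi^+$ and $K^+$ are emitted only by a $u$ quark. Let $G_q(x)$ be the density of $u$ quarks with momentum $x$ along the cascade of $q$, including the initial quark. Then $D_q^h=G_q\otimes d_u^h$ for these two mesons, where $(f\otimes g)(z)=\int_z^1(dy/y)f(y)g(z/y)$. Hence, for any elementary functions,
\begin{equation}
D_u^{\pi^+}\otimes D_d^{K^+}=D_d^{\pi^+}\otimes D_u^{K^+}.\label{obst}
\end{equation}
The DSS input at $Q_0=1$~GeV has the form
\begin{equation}
D_i(z)=\frac{N_i\,z^{\alpha_i}(1-z)^{\beta_i}\,[1+\gamma_i(1-z)^{\delta_i}]}{B(\alpha_i+2,\beta_i+1)+\gamma_iB(\alpha_i+2,\beta_i+\delta_i+1)},\label{dss}
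\end{equation}
with $N_i=\int_0^1zD_i\,dz$ and the parameters of Table~\ref{par}. As $z\to1$ the left side of Eq.~(\ref{obst}) vanishes as $(1-z)^{14.532}$ and the right side as $(1-z)^{3.982}$. Since Eq.~(\ref{obst}) involves only arguments above $z$, no ordinary cascade reproduces the fits on any interval $[\eps,1)$. The mismatch is not confined to the endpoint. Given the other three functions, Eq.~(\ref{obst}) requires a momentum fraction $0.024$ for $d\to K^+$, against the fitted $0.0059$.

\begin{table}[b]
\caption{Input parameters for $\pi^+$ (Table I of arXiv:1410.6027) and $K^+$ (Table II of arXiv:1702.06353). All numbers in this article refer to these values.}\label{par}
\begin{ruledtabular}
\begin{tabular}{llccccc}
$h$&$i$&$N_i$&$\alpha_i$&$\beta_i$&$\gamma_i$&$\delta_i$\\ \hline
$\pi^+$&$u+\bar u$ $(d+\bar d)$&0.4465 (0.4471)&$-0.455$&0.912&8.00&4.14\\
&$\bar u=d$&0.127&0.997&2.884&31.48&7.70\\
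&$s+\bar s$&0.378&0.546&2.884&31.48&7.70\\
&$g$&0.216&1.542&4.066&86.34&19.32\\
$K^+$&$u+\bar u$&0.0663&$-0.486$&0.098&10.85&1.826\\
&$s+\bar s$&0.2319&2.745&2.867&59.07&7.421\\
&$\bar u=d=\bar d=s$&0.0059&3.657&12.62&59.07&7.409\\
&$g$&0.0283&13.60&12.62&0&0
\end{tabular}
\end{ruledtabular}
\end{table}

We therefore use an ordinary cascade only as a \emph{reference}. Its elementary functions are normalized by $\sum_h\int_0^1d_a^h\,dy=1$ for $a=u,d,s$. For each pion or kaon that $a$ can emit we assume
\begin{equation}
c_0\,[y(1-y)]^p\le d_a^h(y)\le C_0\label{ass}
\end{equation}
with positive constants $c_0,C_0,p$. Any bounded non-negative set satisfies this after an arbitrarily small constant admixture. Other mesons, such as $\eta$, may also be emitted. For a gluon the reference begins with a splitting into $a$ and $\bar a$, whose density $d_g^a(y)$ also obeys Eq.~(\ref{ass}). Two independent cascades follow.

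Fix the parent parton and a cut $0<\eps<1/2$. We call a hadron \emph{tagged} if it is one of the three pions or four kaons and has $z\ge\eps$. We write $\xi=(h,z)$ for it, and $\int d\xi=\sum_h\int_\eps^1dz$. A jet contains at most $1/\eps$ tagged hadrons. Let $\cP_\rf$ be the probability law of their list in the reference cascade. Let $j_k(\xi_1,\dots,\xi_k)$ be the density for this list to consist of exactly $\xi_1,\dots,\xi_k$.

To every tagged hadron we assign a weight $w(\xi)=w^h(z)\ge0$, and to all other hadrons the weight one. The weighted law is
\begin{equation}
d\cP_w=\frac1Z\prod_iw(\xi_i)\,d\cP_\rf,\qquad
Z=\sum_{k\ge0}\frac1{k!}\int j_k\prod_{i=1}^kw(\xi_i)\,d\xi_i .\label{Pw}
\end{equation}
Its SiFF is
\begin{equation}
D_w(\xi)=\frac{w(\xi)A(\xi)}Z,\qquad
A(\xi)=\sum_{k\ge0}\frac1{k!}\int j_{k+1}(\xi,\xi_1,\dots,\xi_k)\prod_{i=1}^kw(\xi_i)\,d\xi_i .\label{Dw}
\end{equation}
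For $w=1$ we denote it by $D_\rf$.

The weighted process is again a cascade. Let $B_a(x)$ be the mean product of weights in a reference cascade that starts from flavour $a$ and momentum $x$. It equals one for $x<\eps$, and $B_q(1)=Z$. Separating the first emission gives the linear equation
\begin{equation}
B_a(x)=\sum_{h=(a\bar b)}\int_0^x\frac{dz}x\,d_a^h\Big(\frac zx\Big)\,w^h(z)\,B_b(x-z).\label{B}
\end{equation}
The new elementary fragmentation functions are
\begin{equation}
k_a^h(z;x)=\frac1x\,d_a^h\Big(\frac zx\Big)\,w^h(z)\,\frac{B_b(x-z)}{B_a(x)} .\label{k}
\end{equation}
They are non-negative, and Eq.~(\ref{B}) normalizes them to one. In a product of successive factors $k$ the ratios of $B$ telescope, and the last $B$ equals one once $x<\eps$. The cascade generated by $k$ therefore has exactly the law~(\ref{Pw}). For a gluon the initial splitting density becomes $k_g^a(y)=d_g^a(y)B_a(y)B_{\bar a}(1-y)/Z$.

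Let $D(\xi)$ now denote the empirical SiFFs of the parent. We define their \emph{packing number} $\kappa[D]$ as follows. Consider all positive measures on lists of tagged hadrons with $\sum_iz_i\le1$ whose one-hadron density is $D$. Then $\kappa[D]$ is the infimum of their total masses. It is the smallest fraction of jets that can hold the observed hadrons, and is the fractional version of the quantity studied in bin packing~\cite{RT,CL}. Any ensemble of jets that conserves momentum and has the SiFFs $D$ satisfies
\begin{equation}
\kappa[D]\le1-{\rm Prob}(\text{no tagged hadron}).\label{nec}
\end{equation}

\begin{theorem}\label{main}
Let $D\ge0$ be bounded. A weight with finite $Z$ and $D_w=D$ exists if and only if $\kappa[D]<1$. This weight $w_*$ is unique up to sets of measure zero. The iteration
\begin{equation}
w_0=\frac D{D_\rf},\qquad w_{n+1}(\xi)=w_n(\xi)\left[\frac{D(\xi)}{D_{w_n}(\xi)}\right]^{z}\label{it}
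\end{equation}
obeys $\sup|\ln(w_n/w_*)|\le C\rho^n$ for some $C$ and $\rho<1$. If $D$ is replaced by $De^\theta$ with $\sup|\theta|$ small, then $\ln w_*$ changes by at most $C\sup|\theta|$.
\end{theorem}

All these weights are set to zero where $D=0$, and the bounds refer to $D>0$. By Eq.~(\ref{nec}), the theorem covers the spectra of every momentum-conserving ensemble in which some fraction of the jets has no tagged hadron. In the proof, $c$ and $C$ denote positive constants that are independent of $n$ and may change from line to line.

\emph{Step 1: bounds on the reference.} We claim that, for some $r>0$,
\begin{equation}
j_0>0,\qquad c\,s^r\le j_k(\xi_1,\dots,\xi_k)\le C,\qquad s=1-\sum_iz_i>0.\label{jk}
\end{equation}
Each emission has $y\ge1/2$ with a probability bounded away from zero. The mean number of emissions before $x$ falls below $\eps$ is thus bounded by a constant $U$, from any starting point. At each of them a given tagged hadron is produced with density at most $C_0/\eps$. Summing over orderings gives $j_k\le k!\,(UC_0/\eps)^k$.

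Next choose $M$ with $(1-\eps/4)^M<\eps$. A run of $M$ emissions with $\eps/4\le y\le\eps/2$ contains no tagged hadron and ends below $\eps$. So from any state there is a probability of at least $p_0>0$ that no further tagged hadron appears. In particular $j_0>0$ and $B_a(x)>0$.

Any flavour can become $u$ in one emission, and $u$ can become any flavour. Before each $\xi_i$ we can therefore emit two soft mesons that prepare the flavour it needs. Take their momenta in $[\sigma,2\sigma]$ with $\sigma=\eps s/8$. They are untagged and use at most $s/2$ in total. All $3k$ emissions then have $y\ge\sigma$ and $1-y\ge\sigma$, so $j_k\ge p_0(c_0\sigma^{2p})^{3k}\sigma^{2k}$. This proves Eq.~(\ref{jk}). For a gluon, the upper bound follows by summing over the assignments of the hadrons to the two cascades. For the lower bound, let the quark take more than $1-s/2$ and emit all the tagged hadrons.

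Since $\cP_w$ gives the empty list the probability $j_0/Z>0$, Eq.~(\ref{nec}) now shows that $\kappa[D]<1$ is necessary. From here on we assume this condition.

\emph{Step 2: a comparison ensemble.} Write $S(\cP|\cP')=\int d\cP\,\ln(d\cP/d\cP')$ for the relative entropy. We construct a law ${\cal R}$ with one-hadron density $\lambda D$, $\lambda>1$, and finite $S({\cal R}|\cP_\rf)$.

Because $\kappa<1$, some $\lambda>1$ admits a measure of mass below one with density $\lambda D$. Lower each $z_i$ by an independent amount, uniform in $[\tau,2\tau]$, and delete the hadrons that fall below $\eps$. The new measure has bounded densities and $s\ge\tau$. Its one-hadron density $D_\tau$ tends to $\lambda D$ in $L^1$ as $\tau\to0$. Keep each hadron with probability $\min(1,\lambda D/D_\tau)$, and add one-hadron lists with density $\max(0,\lambda D-D_\tau)$. The one-hadron density is now $\lambda D$ again, and for small $\tau$ the mass is still below one. Assigning the remaining probability to the empty list defines ${\cal R}$.

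All densities of ${\cal R}$ are bounded, and those with $k\ge2$ vanish for $s<\tau$. Since $\ln(1-z)$ is integrable, Eq.~(\ref{jk}) shows that $S_0=S({\cal R}|\cP_\rf)$ is finite.

Now introduce
\begin{equation}
J[w]=\int d\xi\,D\ln w-\ln Z .\label{J}
\end{equation}
The inequality $S({\cal R}|\cP_w)\ge0$ reads $\lambda\int D\ln w\le S_0+\ln Z$. Therefore
\begin{equation}
J[w]\le\frac{S_0}\lambda-\Big(1-\frac1\lambda\Big)\ln Z,\label{coer}
\end{equation}
and a lower bound on $J$ implies an upper bound on $Z$.

\emph{Step 3: the iteration increases $J$.} Put $g=\ln(D/D_w)$. Since $\sum_iz_i\le1$, convexity of the exponential gives $\exp[\sum_iz_ig(\xi_i)]\le1+\sum_iz_i(e^{g(\xi_i)}-1)$. Averaging with $\cP_w$, we find
\begin{equation}
\frac{Z[we^{zg}]}{Z[w]}\le1+\int d\xi\,z\,(D-D_w).
\end{equation}
With $\ln(1+t)\le t$ this yields
\begin{equation}
J[we^{zg}]-J[w]\ge\int d\xi\,z\Big(D\ln\frac D{D_w}-D+D_w\Big)=\int d\xi\,zD\,(g-1+e^{-g})\ge0.\label{asc}
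\end{equation}
This is the reason for the exponent $z$ in Eq.~(\ref{it}).

\emph{Step 4: the iterates are bounded.} Write $w=e^\varphi D/j_1$ and $\psi[\varphi]=\ln(Zj_1/A)$. Then $g=\psi-\varphi$, and Eq.~(\ref{it}) becomes
\begin{equation}
\varphi_{n+1}=(1-z)\,\varphi_n+z\,\psi[\varphi_n].\label{phi}
\end{equation}
A hadron with $z>1-\eps$ has no tagged partner, so $A=j_1$ there. All members of longer lists have $z\le1-\eps$, where $j_1\ge c\eps^r$. Using $Z\ge\int j_1w$, we get $\int_{z\le1-\eps}w\le Z/(c\eps^r)$. By Eqs.~(\ref{Dw}) and (\ref{jk}), $A/j_1$ then lies between one and a constant that depends only on an upper bound for $Z$. Also $Z\ge j_0$. Hence an upper bound on $Z$ bounds $|\psi|$.

Applied to $w=1$, this shows that $\varphi_0=\ln(j_1/D_\rf)$ is bounded. So $Z[w_0]$ and $J[w_0]$ are finite. Equations~(\ref{asc}) and (\ref{coer}) bound $Z[w_n]$, and hence $|\psi[\varphi_n]|$, uniformly in $n$. As Eq.~(\ref{phi}) is a convex combination, $|\varphi_n|\le L$ for a fixed $L$.

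\emph{Step 5: convergence.} Work on the convex set $|\varphi|\le L$, on which $Z$ is bounded, and put $\|\chi\|^2=\int D\chi^2$. The first variation of $J$ in the direction $\chi$ is $\int(D-D_w)\chi=\int D(1-e^{-g})\chi$. The second is minus the variance of $X=\sum_i\chi(\xi_i)$ in $\cP_w$. Since $X$ vanishes on the empty list, the Cauchy--Schwarz inequality gives $\langle X\rangle^2\le(1-j_0/Z)\langle X^2\rangle$. Keeping only the one-hadron lists in $\langle X^2\rangle$, we obtain
\begin{equation}
{\rm Var}\,X\ge\frac{j_0}{Z^2}\int d\xi\,De^\varphi\chi^2\ge\mu\|\chi\|^2,\qquad\mu>0.\label{conc}
\end{equation}
Thus $J$ is strongly concave. Let $\bar J$ be its supremum on the set, and $J_n=J[w_n]$. The $g_n$ are uniformly bounded and $z\ge\eps$, so Eqs.~(\ref{conc}) and (\ref{asc}) give
\begin{equation}
\bar J-J_n\le\frac{\|1-e^{-g_n}\|^2}{2\mu}\le C\|g_n\|^2\le C'(J_{n+1}-J_n).
\end{equation}
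It follows that $\bar J-J_n$, and with it $\|g_n\|$, decays geometrically.

The quantities $Z$ and $A/j_1$ are polynomials in $De^\varphi$ with bounded kernels, and are bounded away from zero. Therefore
\begin{equation}
\sup|\psi[\varphi]-\psi[\varphi']|\le C\|\varphi-\varphi'\|.\label{lip}
\end{equation}
For $u_n=\sup|\varphi_{n+1}-\varphi_n|$, Eq.~(\ref{phi}) now gives $u_{n+1}\le(1-\eps)u_n+C\|g_n\|$. So $\varphi_n$ converges uniformly and geometrically. Its limit satisfies $\varphi_*=\psi[\varphi_*]$, that is, $D_{w_*}=D$.

\emph{Step 6: uniqueness and stability.} Any solution with finite $Z$ vanishes where $D=0$, because $A\ge j_1>0$. Elsewhere it has $\varphi=\psi$, which is bounded by Step 4. Two solutions are then stationary points of a strongly concave functional on a common set $|\varphi|\le L$, and so coincide.

Finally let $D'=De^\theta$ with $e^{2|\theta|}\le\lambda$. Random deletion of hadrons from ${\cal R}$ gives a law with density $\sqrt\lambda D'$ and an entropy bounded uniformly in $\theta$. So the solution $w'$ for $D'$ exists. Its value of $J$, formed with $D'$, is $S(\cP_{w'}|\cP_\rf)\ge0$, and Eq.~(\ref{coer}) bounds its $Z$ uniformly. Write $w'=e^{\varphi'}D/j_1$, so that $\varphi'=\theta+\psi[\varphi']$ is uniformly bounded. Equation~(\ref{conc}) gives $\mu\|\varphi'-\varphi_*\|^2\le\int(D'-D)(\varphi'-\varphi_*)$, hence $\|\varphi'-\varphi_*\|\le C\sup|\theta|$. Equation~(\ref{lip}) turns this into the stated uniform bound. This completes the proof of Theorem~\ref{main}.

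\medskip
We now check the condition for the DSS input. We take $\eps=0.1$, the lower cut of the kaon fit~\cite{DSS17}. As usual, $D^{\pi^0}$ is the average of $D^{\pi^\pm}$, and the neutral kaons follow from the charged ones by $u\leftrightarrow d$. Comparing the two terms of Eq.~(\ref{dss}) separately shows that each unfavoured function is less than half of the sum $D_{q+\bar q}$ from which it is subtracted. All channels are thus non-negative, and they are bounded for $z\ge0.1$.

The packing number depends only on $T(z)=\sum_hD^h(z)$, since the species can be drawn after the momenta. It is subadditive in $T$, and it is monotone because hadrons can be deleted. We use three bounds:
\begin{align}
\kappa&\le2\int_0^1zT\,dz&&\text{for any }T,\label{b1}\\
\kappa&\le\int_{0.1}^1zT\,dz+\frac{T(0.1)}{3200}+\frac{T(0.9)}{200}&&\text{if $T$ is non-increasing on }[0.1,1],\label{b2}\\
\kappa&\le\int_0^1zT\,dz&&\text{if $T$ is non-increasing on }(0,1].\label{b3}
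\end{align}
The first follows by placing $\lfloor1/z\rfloor\ge1/(2z)$ hadrons of equal $z$ in each jet.

For the other two we use the folding argument of bin packing~\cite{CL}. The mass of a packing equals the momentum packed plus the momentum left unused. A uniform density on an interval centred at $1/n$, $n\ge2$, can be arranged in $n$-tuples with $\sum z_i=1$. One uses mirror pairs and, for odd $n$, one triple. Such a triple is an affine image of $(v,\{v+\frac12\},1-\{2v\})$, with $v$ uniform on $[0,1]$ and braces denoting the fractional part. Its entries are uniform and their sum is constant~\cite{GR}.

A non-increasing $T$ is a superposition of unit blocks on $[0.1,a]$. Their total weight is at most $T(0.1)$, of which at most $T(0.9)$ has $a>0.9$. If $a>0.9$, pair the part $[0.1,0.9]$ and place the rest singly. The unused momentum is at most $1/200$. If $a\le0.9$ and $1/n<a\le1/(n-1)$ with $n\le8$, then $2/n-a\ge0.1$. Remove $[2/n-a,a]$ without loss, and repeat until the block lies in $[0.1,1/8]$. Packing this remainder eight to a jet leaves at most $1/3200$ unused. This proves Eq.~(\ref{b2}). No block loses more than $1/200=\int_0^{0.1}z\,dz$, which proves Eq.~(\ref{b3}).

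For the $u$ quark, $T=\frac32D^{\pi^+}_{u+\bar u}+D^{K^+}_{u+\bar u}+2D^{K^+}_{\bar u}$. For the $d$ quark only the pion normalization changes. The first two terms are decreasing, so Eqs.~(\ref{b3}) and (\ref{b1}) give $\kappa\le\frac32(0.4471)+0.0663+4(0.0059)<0.77$.

For the gluon, $T=3D_g^{\pi^+}+4D_g^{K^+}$. Consider a term $f\propto z^\alpha(1-z)^\beta$ with its maximum at $m=\alpha/(\alpha+\beta)$, and replace it by $f(m)$ for $z<m$. There $f(z)\ge f(m)(z/m)^\alpha$, so its momentum grows by a factor of at most
\begin{equation}
1+\frac{\alpha}{2\alpha+4}\,\frac{m^{\alpha+2}(1-m)^\beta}{B(\alpha+2,\beta+1)} .
\end{equation}
The last fraction is $0.53$ and $0.33$ for the two pion terms, so the factor is below $1.12$. Using Eq.~(\ref{b1}) for the kaons, we get $\kappa\le1.12\times3(0.216)+8(0.0283)<0.96$.

For the strange quark, $T=\frac32D^{\pi^+}_{s+\bar s}+2D^{K^+}_{s+\bar s}=f_1+f_2+f_3+f_4$, where
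\begin{equation}
\begin{aligned}
f_1&=5.662\,z^{0.546}(1-z)^{2.884},&f_2&=178.2\,z^{0.546}(1-z)^{10.584},\\
f_3&=48.31\,z^{2.745}(1-z)^{2.867},&f_4&=2854\,z^{2.745}(1-z)^{10.288}.
\end{aligned}
\end{equation}
This sum is decreasing on $[0.1,1]$. Indeed $z(1-z)T'=\sum_i\ell_if_i$, where $\ell_i=\alpha_i-(\alpha_i+\beta_i)z$ decreases with $z$ and $\alpha_i,\beta_i$ are the exponents of $f_i$. The ratios $f_i/f_2$ and $f_3/f_4$ are non-decreasing. On each interval of Table~\ref{mono} we divide by the indicated $f_l$ and evaluate the $\ell_i$ at the left end and the ratios at the right end. The positive terms are always smaller than $-\ell_l$. For $z\ge0.49$ every $\ell_i$ is negative.

\begin{table}[t]
\caption{Bounds showing that $T'<0$ for the strange quark.}\label{mono}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Interval&$[0.10,0.15]$&$[0.15,0.25]$&$[0.25,0.38]$&$[0.38,0.49]$\\ \hline
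Divisor $f_l$&$f_2$&$f_2$&$f_2$&$f_4$\\
Positive terms, at most&0.43&0.89&1.74&1.54\\
$-\ell_l$, at least&0.56&1.12&2.23&2.20
\end{tabular}
\end{ruledtabular}
\end{table}

The total momentum is $\frac32(0.378)+2(0.2319)=1.0308$. This exceeds one, so the fit extrapolated to $z=0$ admits no momentum-conserving ensemble at all, and a cut is indispensable. At $z=0.1$ one has $f_1+f_2>17.8$. Since $(f_1+f_2)/z^{0.546}$ decreases, the momentum below the cut exceeds $17.8\times0.01/2.546>0.069$. With $T(0.1)<19.7$ and $T(0.9)<0.06$, Eq.~(\ref{b2}) gives $\kappa<0.97$. In summary,
\begin{equation}
\kappa_u,\ \kappa_d<0.77,\qquad\kappa_s<0.97,\qquad\kappa_g<0.96 .\label{kap}
\end{equation}
For every light parton, the elementary functions~(\ref{k}) with $w=w_*$ thus reproduce all seven pion and kaon SiFFs exactly for $z\ge0.1$.

\section{Result and discussion}

With the elementary functions~(\ref{k}), the uDiFFs follow from linear equations. Let $D_a^h(z;x)$ and $D_a^{h_1,h_2}(z_1,z_2;x)$ be the densities produced from flavour $a$ and momentum $x$. All momenta are fractions of the parent momentum. Separating the first emission gives
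\begin{align}
D_a^h(z;x)&=k_a^h(z;x)+\sum_{h'=(a\bar b)}\int_0^{x-z}dz'\,k_a^{h'}(z';x)\,D_b^h(z;x-z'),\label{new1}\\
D_a^{h_1,h_2}(z_1,z_2;x)&=\Big[k_a^{h_1}(z_1;x)\,D_{b_1}^{h_2}(z_2;x-z_1)+(1\leftrightarrow2)\Big]
+\sum_{h'=(a\bar b)}\int_0^{x-z_1-z_2}dz'\,k_a^{h'}(z';x)\,D_b^{h_1,h_2}(z_1,z_2;x-z'),\label{new2}
\end{align}
where $h_1=(a\bar b_1)$. Their solutions are the iteration series, which sum over the ranks of the hadrons. For $w=1$ they reduce to Eqs.~(\ref{old1}) and (\ref{old2}).

Our estimate for a quark is Eq.~(\ref{new2}) with $w=w_*$, $a=q$ and $x=1$. For the gluon it is
\begin{equation}
D_g^{h_1,h_2}=\sum_a\int_0^1dy\,k_g^a(y)\Big\{D_a^{h_1,h_2}(z_1,z_2;y)+D_{\bar a}^{h_1,h_2}(z_1,z_2;1-y)+\big[D_a^{h_1}(z_1;y)D_{\bar a}^{h_2}(z_2;1-y)+(1\leftrightarrow2)\big]\Big\}.
\end{equation}
We denote these functions by $D_*^{h_1,h_2}$ and their ensemble by $\cP_*$. They are non-negative, symmetric under $1\leftrightarrow2$, and zero for $z_1+z_2>1$.

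One step of Eq.~(\ref{it}) requires only the linear equations~(\ref{B}) and (\ref{new1}), so no inversion is performed. A jet has at most $1/\eps$ weighted hadrons. The probability of any jet after $n$ steps therefore differs from its limit by a factor within $\exp(\pm2C\rho^n/\eps)$. Every uDiFF thus converges with a relative error that is uniform in $z_1$ and $z_2$. By the same argument, a small relative change of the input produces at most a proportional relative change of the uDiFFs.

We first compare with the earlier estimate through the momentum sum rule~\cite{FV,Pit}. The momenta in each jet add up to one. For any tagged $h_1$, summing over all $h_2$ gives
\begin{equation}
\sum_{h_2}\int_0^{1-z_1}dz_2\,z_2\,D_*^{h_1,h_2}(z_1,z_2)=(1-z_1)\,D^{h_1}(z_1),\label{sr}
\end{equation}
with the \emph{empirical} SiFF on the right. An ordinary cascade has $D_\rf^{h_1}$ there instead. The excess found in Ref.~\cite{YKN} for the unfavoured kaons is therefore also an excess in this integral of the uDiFFs. In the present construction it is absent.

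The second comparison concerns the whole ensemble. Let $\cP$ be any law of the tagged hadrons with $\sum_iz_i\le1$ and with the empirical SiFFs. It need not be a cascade. For pair densities put $\|F\|_1=\int d\xi_1d\xi_2\,z_1z_2|F|$.

\begin{theorem}\label{gain}
Suppose $\kappa[D]<1$, and let $J_*=J[w_*]$. For every such $\cP$,
\begin{equation}
S(\cP|\cP_*)=S(\cP|\cP_\rf)-J_*,\qquad
J_*\ge\int d\xi\,z\Big(D\ln\frac D{D_\rf}-D+D_\rf\Big).\label{pyth}
\end{equation}
The last integral is positive unless the reference already reproduces all channels. No other ensemble guarantees a reduction of $J_*$ for all $\cP$. The uDiFFs of $\cP$ satisfy
\begin{equation}
\big\|D_\cP^{h_1,h_2}-D_*^{h_1,h_2}\big\|_1\le\sqrt{2\,[S(\cP|\cP_\rf)-J_*]}.\label{pins}
\end{equation}
\end{theorem}

The identity and its optimality are the standard properties of an entropy projection~\cite{Csiszar,Topsoe}; Theorem~\ref{main} supplies the projection. To prove them, note that $\ln(d\cP_*/d\cP_\rf)=\sum_i\ln w_*(\xi_i)-\ln Z$ is a one-hadron observable. Its mean is $J_*$ in every $\cP$, which gives the identity, with both sides possibly infinite. In particular $J_*=S(\cP_*|\cP_\rf)$.

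Next, $S(\cP_*|\cP_w)\ge0$ gives $J[w]\le J_*$. Equation~(\ref{asc}) at $w=1$, where $J=0$, then gives the lower bound on $J_*$. For a competing ensemble $\cP'\ne\cP_*$, take $\cP=\cP_*$. The reduction it achieves is $J_*-S(\cP_*|\cP')<J_*$.

Finally, $|\sum_{i\ne l}z_iz_lf(\xi_i,\xi_l)|\le1$ in every jet whenever $|f|\le1$. The left side of Eq.~(\ref{pins}) is therefore at most $\int|d\cP-d\cP_*|$. Pinsker's inequality bounds this by $[2S(\cP|\cP_*)]^{1/2}$, which completes the proof.

The same argument for the unweighted cascade gives Eq.~(\ref{pins}) without the term $J_*$. The improvement is thus guaranteed for the ensemble and for this error bound. It is not guaranteed for each value of each uDiFF.

Matching all channels also matters for the evolution to a higher scale, such as $Q^2=4$~GeV$^2$. At leading order, with light flavours and $dt=(\alpha_s/2\pi)\,d\ln Q^2$, the equation is~\cite{KUV,FV,MW}
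\begin{equation}
\frac{\partial D_i^{h_1,h_2}}{\partial t}=\sum_j\int_{z_1+z_2}^1\frac{d\eta}{\eta^2}P_{ji}(\eta)\,D_j^{h_1,h_2}\Big(\frac{z_1}\eta,\frac{z_2}\eta\Big)
+\sum_{j,l}\int_{z_1}^{1-z_2}\frac{d\eta\,\hat P_{i\to jl}(\eta)}{\eta(1-\eta)}\,D_j^{h_1}\Big(\frac{z_1}\eta\Big)D_l^{h_2}\Big(\frac{z_2}{1-\eta}\Big).
\end{equation}
It closes on the region $z_1,z_2\ge\eps$. Its last term involves the unfavoured and gluon SiFFs, and it is the same for $\cP$ and $\cP_*$. The difference $\Delta_i$ of their uDiFFs therefore evolves homogeneously, with the non-negative single-parton evolution kernel $E_{ji}(\eta,t)$. Rescaling $z_{1,2}$ by $\eta$ gives
\begin{equation}
\|\Delta_i(t)\|_1\le\sum_j\int_0^1d\eta\,\eta^2E_{ji}(\eta,t)\,\|\Delta_j(0)\|_1\le\max_j\|\Delta_j(0)\|_1,
\end{equation}
where we used $\sum_j\int d\eta\,\eta E_{ji}=1$. The largest error cannot grow under evolution. For an ordinary cascade the mismatch of the SiFFs acts as an additional source of error.

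The construction has limits. The SiFFs do not fix the correlations, so the uDiFFs still depend on the reference and on the scale $Q_0$. The weight depends on the parent, and the elementary functions no longer depend on $z/x$ alone; Eq.~(\ref{obst}) shows that some such change is unavoidable. By uniqueness, the result inherits charge conjugation and $u\leftrightarrow d$ symmetry when the input and the reference have them. Other isospin relations among the uDiFFs are not imposed. As in any cascade model, we treat the input as a number density, which is an assumption for renormalized fragmentation functions~\cite{CR}. Lastly, we have not estimated the rate $\rho$ or carried out the iteration numerically, so no curves are presented.

\section{Conclusion}

We have shown that a weighted cascade reproduces a set of pion and kaon fragmentation functions in all channels precisely when their packing number is below one. The DSS parametrizations meet this condition for $z\ge0.1$ and for all light partons, whereas no ordinary cascade reproduces them. For a given reference the solution is unique and stable, and it is reached by a geometrically convergent iteration without adjustment by hand. It yields non-negative uDiFFs for all $\pi\pi$, $\pi K$ and $KK$ pairs that obey the momentum sum rule with the empirical SiFFs. Its relative entropy from any ensemble with those SiFFs is lower than that of the reference by the computable amount $J_*$. The next steps are a numerical evaluation for comparison with same-jet pair data, and an extension to uDiFFs that depend on the invariant mass of the pair.

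\end{document}
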